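\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\SL}{\mathrm{SL}_2(\mathbb C)}
\newcommand{\PSL}{\mathrm{PSL}_2}
\newcommand{\X}{X_{\mathrm{unip}}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\bn}{\mathbf n}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

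\title[A Cauchy formula for lamination expansions]
{A Cauchy formula and optimal estimates for lamination expansions of topological correlators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Basok and Chelkak proved that every invariant entire function on the variety of locally unipotent $\SL$-representations of an $n$-punctured disc has a unique expansion in the lamination basis, with coefficients decaying faster than exponentially. We give an explicit Cauchy formula for these expansions and deduce a sharp local version of the theorem. The role of polydiscs is played by sets of representations dominated by hyperbolic metrics. The coefficient bounds have explicit constants and the best possible rate for every lamination. In the Chebyshev form of the basis we also determine all weights for which the Cauchy inequalities hold: they are the upper envelopes of hyperbolic length functions.

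We then study uniqueness near the trivial representation. It holds for all $n$ if the weights of laminations decay at an exponential rate greater than the golden ratio, and at any exponential rate if $n\le3$. On the other hand, for each $n\ge3$ there are two mutually singular random laminations, with all moments finite, whose correlators agree on an open set having the trivial representation in its closure.
\end{abstract}

\maketitle

\section{Introduction and main results}

The topology of a random collection of disjoint loops in a punctured domain can be probed by the traces of an $\SL$ local system along the loops. Kenyon~\cite{Ken} introduced such observables for the double-dimer model, and Dub\'edat~\cite{Dub} identified their scaling limit with an isomonodromic tau-function. The way back from the observables to the probabilities of homotopy classes is provided by a theorem of Basok and Chelkak~\cite{BC} on entire functions. Together with a crossing estimate of Bai and Wan~\cite{BW}, it shows that these probabilities converge to those of CLE(4). Double-dimer loops have recently been shown to converge as curves~\cite{OAI,Li1,Li2}, and the theorem of~\cite{BC} is still used to identify the limit; see~\cite[Section~1.7]{Li2}. The goal of this paper is to find the optimal form of that theorem.

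Let $\Omega$ be a simply connected planar domain with $n\ge2$ punctures $\lambda_1,\dots,\lambda_n$. Denote by $\lambda_1^\circ,\dots,\lambda_n^\circ$ standard generators of the fundamental group $\pi_1$ of the punctured domain, and let
\[
\X:=\{\rho\in\mathrm{Hom}(\pi_1,\SL):\ \Tr\rho(\lambda_i^\circ)=2\ \text{ for } i=1,\dots,n\}.
\]
A function on an open subset of $\X$ is \emph{holomorphic} if it is continuous and is holomorphic at smooth points. The word \emph{invariant} refers to conjugation by $\SL$.

Let $\cS$ be the set of homotopy classes of unoriented simple loops surrounding at least two punctures, and let $\gamma_0\in\cS$ surround all of them. By a \emph{lamination} we always mean a macroscopic one: a finite, possibly empty, collection $\Gamma=\sum k_\gamma\gamma$ of disjoint loops from $\cS$. Its support has at most $n-1$ elements. Sums and products over $\gamma\in\Gamma$ are taken with multiplicities, and $\#\Gamma:=\sum k_\gamma$. We fix a triangulation with vertices $\lambda_1,\dots,\lambda_n,\partial\Omega$ and write $|\Gamma|$ for the minimal number of intersections of $\Gamma$ with its edges. The functions
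\[
f_\Gamma(\rho):=\prod\nolimits_{\gamma\in\Gamma}\Tr\rho(\gamma)
\]
form a basis of the algebra $\cA$ of invariant polynomials on $\X$; see~\cite{FG,BC}.

\begin{theorem}[{Basok--Chelkak \cite[Theorem~1.4]{BC}}]\label{thm:BC}
An invariant entire function $f$ on $\X$ has a unique expansion $f=\sum_\Gamma p_\Gamma f_\Gamma$ whose coefficients decay faster than exponentially in $|\Gamma|$. For every $R>0$ one has $|p_\Gamma|\le CR^{-|\Gamma|}\sup_K|f|$, for some constant $C$ and compact set $K$ that depend on $R$ but not on $f$ or $\Gamma$.
\end{theorem}

The local version of this result~\cite[Section~5.4]{BC} loses a factor $5/\eta_0$ in the radius, where $\eta_0$ is an unspecified small constant. The authors point out that no explicit Cauchy formula was known for $n>2$. They also leave open the uniqueness of expansions near the trivial representation $\Id$, and expect it to fail~\cite[Remark~1.5]{BC}.

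To state our results, let $\Lambda_\gamma(\rho)$ be an eigenvalue of $\rho(\gamma)$ of maximal modulus and put $\Lambda_\Gamma:=\prod_{\gamma\in\Gamma}\Lambda_\gamma$. For a \emph{weight} $h:\cS\to(0,\infty)$ put $h(\Gamma):=\sum_{\gamma\in\Gamma}h(\gamma)$ and
\[
K_h:=\{\rho\in\X:\ |\Lambda_\gamma(\rho)|\le e^{h(\gamma)/2}\ \text{ for all }\gamma\in\cS\},\qquad \|f\|_h:=\sup\nolimits_{K_h}|f|.
\]
The set $K_h$ contains $\Id$ and is compact up to conjugation. Let $T_0:=1$ and, for $k\ge1$, let $T_k$ be the polynomial with $T_k(x+x^{-1})=x^k+x^{-k}$. The \emph{bracelets}
\[
B_\Gamma:=\prod\nolimits_{\gamma\in\supp\Gamma}T_{k_\gamma}(f_\gamma)
\]
form another basis of $\cA$. For $f\in\cA$ we write $f=\sum p_\Gamma(f)f_\Gamma=\sum b_\Gamma(f)B_\Gamma$.

A \emph{hyperbolic structure} $\sigma$ is a complete hyperbolic metric on the punctured domain with cusps at the punctures and a funnel at $\partial\Omega$. Its holonomy has a unique lift to $\X$, which we also call $\sigma$. The length of a closed geodesic $\gamma$ is $\ell_\sigma(\gamma)=2\log|\Lambda_\gamma(\sigma)|$.

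\begin{theorem}[Cauchy formula]\label{thm:cauchy}
Let $\sigma$ be a hyperbolic structure and $\Gamma$ a lamination. There is an explicit continuous family $\rho^\theta\in K_{\ell_\sigma}$, parameterized by a compact torus $\mathbb T$ of dimension $2n-3$, such that $\rho^0$ is conjugate to $\sigma$, $|\Lambda_\Gamma(\rho^\theta)|=e^{\ell_\sigma(\Gamma)/2}$, and
\begin{equation}\label{eq:cauchy}
b_\Gamma(f)=\int_{\mathbb T}\frac{f(\rho^\theta)}{\Lambda_\Gamma(\rho^\theta)}\,d\theta\qquad\text{for all } f\in\cA .
\end{equation}
Here $d\theta$ is the Haar probability measure. The family depends on $\Gamma$ only through $\supp\Gamma$.
\end{theorem}

\begin{defin}
A weight $h$ is an \emph{envelope} if for each lamination $\Gamma$ there is a hyperbolic structure $\sigma$ with $\ell_\sigma\le h$ on $\cS$ and $\ell_\sigma(\Gamma)=h(\Gamma)$.
\end{defin}

Each $\ell_\sigma$ is an envelope. If $h$ is an envelope, then so is $th$ for all $t\ge1$; see Corollary~\ref{cor:dom}. Our main result is the following.

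\begin{theorem}\label{thm:main}
Let $h$ be an envelope, and let $f$ be an invariant holomorphic function on an invariant neighborhood of $K_h$. Then $f$ is a uniform limit on $K_h$ of elements of $\cA$. The coefficients $b_\Gamma(f)$ and $p_\Gamma(f)$ are well defined by continuity, and for all $\Gamma$
\begin{align}
|b_\Gamma(f)|&\le e^{-h(\Gamma)/2}\,\|f\|_h,\label{eq:b}\\
|p_\Gamma(f)|&\le \frac{C_h\,\|f\|_h}{\prod_{\gamma\in\Gamma}2\sinh\frac12h(\gamma)},\qquad C_h:=\prod_{\gamma\in\cS}\coth\tfrac12h(\gamma)<\infty.\label{eq:p}
\end{align}
The series $\sum b_\Gamma(f)B_\Gamma$ converges to $f$ absolutely and uniformly on $K_h$. So does the series $\sum p_\Gamma(f)f_\Gamma$ on the subset
\[
K'_h:=\{\rho\in\X:\ |\Tr\rho(\gamma)|\le2\sinh\tfrac12h(\gamma)\ \text{ for all }\gamma\in\cS\}.
\]
A series of either kind that converges to $f$ uniformly on $K_h$ has these coefficients.
\end{theorem}

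Theorem~\ref{thm:BC} follows by taking $h=t\ell_\sigma$ with $t\to\infty$. Indeed, $\ell_\sigma(\gamma)\ge c|\gamma|$, so for each $R$ one has $2\sinh\frac12h(\gamma)\ge R^{|\gamma|}$ on $\cS$ once $t$ is large. In particular, every compact set eventually lies in $K'_h$. Note also that $C_h\to1$ in this limit.

The next theorem shows that the rates in \eqref{eq:b} and \eqref{eq:p} cannot be improved, and that the assumption on $h$ is necessary for \eqref{eq:b}.

\begin{theorem}\label{thm:sharp}
(i) Let $h$ be an envelope and $\Gamma$ a lamination. As $N\to\infty$, the norms of the functionals $b_{N\Gamma}$ and $p_{N\Gamma}$ on $(\cA,\|\cdot\|_h)$ satisfy
\[
\|b_{N\Gamma}\|\sim e^{-Nh(\Gamma)/2},\qquad \|p_{N\Gamma}\|^{1/N}\to\prod\nolimits_{\gamma\in\Gamma}(2\sinh\tfrac12h(\gamma))^{-1}.
\]

\noindent(ii) Let $h$ be any weight. If $|b_\Gamma(f)|\le Ce^{-h(\Gamma)/2}\|f\|_h$ for some constant $C$, all $\Gamma$ and all $f\in\cA$, then $h$ is an envelope.

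\noindent(iii) For $n\ge3$, the weight $t\ell_\sigma$ is an envelope if and only if $t\ge1$.
\end{theorem}

We now turn to uniqueness near $\Id$. The \emph{topological correlator} of a complex measure $\mu$ on laminations is
\[
\tau_\mu:=\sum\nolimits_\Gamma\mu(\Gamma)\,2^{-\#\Gamma}f_\Gamma .
\]
This series converges near $\Id$ if $\mu(\Gamma)=O(R^{-|\Gamma|})$ for some $R>1$.

\begin{theorem}\label{thm:local}
(i) Let $\mu(\Gamma)=O(R^{-|\Gamma|})$ with $R>\frac12(1+\sqrt5)$. If $\tau_\mu$ vanishes in a neighborhood of $\Id$, however small, then $\mu=0$.

\noindent(ii) For $n\le3$, the same holds for every $R>1$.

\noindent(iii) For each $n\ge3$ there are mutually singular probability measures $\mu_+,\mu_-$, under which all moments of $|\Gamma|$ are finite, such that $\tau_{\mu_+}$ and $\tau_{\mu_-}$ converge absolutely and coincide on an open subset of $\X$ whose closure contains $\Id$.
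\end{theorem}

\begin{rem}
Thus nontrivial expansions of zero do exist on open sets arbitrarily close to $\Id$, although for $n=3$ exponential decay rules them out. This is only a partial answer to the question in~\cite[Remark~1.5]{BC}: we do not know whether (ii) holds for $n\ge4$.
\end{rem}

For double-dimers, \eqref{eq:p} gives an explicit error bound. Let $\mu^\delta$ and $\mu^\star$ be the laws of the laminations of the double-dimer model on a Temperleyan approximation of $\Omega$ and of the nested CLE(4) in $\Omega$.

\begin{cor}
For each envelope $h$ and each lamination $\Gamma$,
\[
|\mu^\delta(\Gamma)-\mu^\star(\Gamma)|\le C_h\,\|\tau_{\mu^\delta}-\tau_{\mu^\star}\|_h\prod\nolimits_{\gamma\in\Gamma}(\sinh\tfrac12h(\gamma))^{-1}.
\]
\end{cor}

\begin{proof}
The measure $\mu^\delta$ is finitely supported, and $\mu^\star$ decays faster than exponentially by~\cite{BW}. Hence \eqref{eq:p} applies to the difference of the two series.
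\end{proof}

\section{The case of two punctures and the plan of the proof}

Let $n=2$. An invariant function is then a function of $w=\Tr\rho(\gamma_0)=\Lambda+\Lambda^{-1}$. In the $w$-plane, $K_h$ is the filled ellipse with semi-axes $2\cosh\frac h2$ and $2\sinh\frac h2$. Formula~\eqref{eq:cauchy} is the classical integral over the circle $|\Lambda|=e^{h/2}$ for the Chebyshev coefficients. The lamination series is the Taylor series in $w$, and $K'_h$ is the disc inscribed in the ellipse. This explains the hyperbolic sine in \eqref{eq:p}, and why $K'_h$ cannot be replaced by $K_h$.

For $n>2$ we let the contour depend on the coefficient to be computed. We cut the domain along $\supp\Gamma$, triangulate the pieces, and add arbitrary imaginary parts to the shear and twist coordinates of $\sigma$. Three observations then give \eqref{eq:cauchy}.

-- Up to sign, every trace is a sum of exponentials of linear forms in these coordinates. Hence the resulting torus lies in $K_{\ell_\sigma}$.

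-- The integral of $B_\Delta/\Lambda_\Gamma$ over the torus does not depend on $\sigma$. If $\Delta$ crosses $\Gamma$, we pinch $\Delta$. Then $\Gamma$ becomes long, and the integral must be zero.

-- If $\Delta\ne\Gamma$ does not cross $\Gamma$, a summation over the triangles shows that the integrand has no constant term.

Several of the ideas come from earlier work. The coordinates are the shear-bend coordinates of W.~Thurston~\cite{WTh} and Bonahon~\cite{Bon}, written with the matrices of Fock~\cite{Fock}. Multiplying them by $t\ge1$ is the stretching of~\cite{WTh}. The fact that bending does not increase lengths is well known; see~\cite{GS,BG}. Charles and March\'e~\cite{CM} used Fourier modes of twist flows to prove the linear independence of the functions $f_\Gamma$. In cluster theory, the coefficient of a theta function is read off in a chart close to its index~\cite[Section~6]{GHKK}, and bracelets are theta functions~\cite{MQ}. Formula \eqref{eq:cauchy} is an analytic form of this principle, and \eqref{eq:b} is an Archimedean counterpart of the valuative independence proved in~\cite{CMMM}. We do not use the theory of theta functions below.

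Section~\ref{sec:prelim} contains the preliminaries. Theorem~\ref{thm:cauchy} is proved in Section~\ref{sec:cauchy}, and the other three theorems in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Traces and hyperbolic lengths}\label{sub:basic}
Disjoint non-contractible simple loops on a triangulated punctured surface are determined up to homotopy by the vector $\bn$ of their total intersection numbers with the edges~\cite[Section~3.2]{BC}. This has two consequences. First, the number of laminations with $|\Gamma|\le N$ grows polynomially in $N$. Second, the vectors $\bn(\delta_j)$ of disjoint, pairwise non-homotopic such loops are linearly independent, since an integer relation would give two different collections with the same vector.

Consider loops that cross the edges at most $N$ times in total. Resolving their intersections by the identity $\Tr A\Tr B=\Tr AB+\Tr AB^{-1}$, one writes the product of their traces as a combination of the $f_\Gamma$, or of the $B_\Gamma$, with $|\Gamma|\le N$.

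We freely use Fenchel--Nielsen coordinates and the collar lemma~\cite{Bus}. The simple closed geodesics of a hyperbolic structure $\sigma$ stay in a compact set. Hence $\ell_\sigma(\gamma)\ge c|\gamma|$ on $\cS$, and for every envelope $h$
\begin{equation}\label{eq:sum}
\sum\nolimits_\Gamma e^{-\eps h(\Gamma)}<\infty\qquad\text{for all }\eps>0.
\end{equation}
The space of hyperbolic structures is connected, so for $g\in\pi_1$ the sign $\sgn(g)$ of $\Tr\sigma(g)$ does not depend on $\sigma$. Put $\sgn(\Gamma):=\prod_{\gamma\in\Gamma}\sgn(\gamma)$. Finally, for every weight,
\begin{equation}\label{eq:B}
\|B_\Gamma\|_h\le\prod\nolimits_{\gamma\in\supp\Gamma}2\cosh\tfrac12k_\gamma h(\gamma)\le2^{n-1}e^{h(\Gamma)/2}.
\end{equation}

\subsection{Approximation by invariant polynomials}\label{sub:approx}
The formula $\rho(\lambda_i^\circ)u=u+\det(v_i,u)v_i$, with $v_i\in\mathbb C^2$, presents $\X$ as the quotient of $\mathbb C^{2n}$ by the sign changes $v_i\mapsto\pm v_i$. By Riemann's extension theorem, holomorphic functions lift to holomorphic functions on open subsets of $\mathbb C^{2n}$. With $a_{ij}:=\det(v_i,v_j)$ one has
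\begin{equation}\label{eq:cycle}
\Tr\bigl[(\rho(\lambda_{i_1}^\circ)-1)\cdots(\rho(\lambda_{i_k}^\circ)-1)\bigr]=a_{i_1i_2}a_{i_2i_3}\cdots a_{i_ki_1}.
\end{equation}

\begin{lemma}\label{lem:approx}
Let $h$ be a weight. There is a compact subset of $K_h$ that contains a conjugate of each point of $K_h$. If $f$ is invariant and holomorphic on an invariant neighborhood of $K_h$, then for some $t>1$ it is a uniform limit on $K_{th}$ of elements of $\cA$.
\end{lemma}

\begin{proof}
The loops $\lambda_i^\circ\lambda_j^\circ$, $i<j$, are simple and have traces $2-a_{ij}^2$. So $a:=\max|a_{ij}|^{1/2}$ is bounded on $K_{2h}$. If $a>0$, move a maximizing pair $v_i,v_j$ by $\SL$ to $(a,0),(0,a')$, where $|a'|=a$. Then all coordinates of all $v_k$ have modulus at most $a$. If $a=0$, the vectors are collinear and can be made arbitrarily small. Thus a closed Euclidean ball $\mathbb B\subset\mathbb C^{2n}$ centered at $0$ represents all conjugacy classes in $K_{2h}$. This proves the first claim.

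Let $\widetilde K_t$ be the part of $\mathbb B$ lying over $K_{th}$. These compact sets decrease to $\widetilde K_1$ as $t\downarrow1$, so $f$ is holomorphic near $\widetilde K_t$ for some $t\in(1,2)$. The set $\widetilde K_t$ is polynomially convex, because it is cut out of $\mathbb B$ by the inequalities $|\Tr\rho(\gamma^k)|\le2e^{kth(\gamma)/2}$, $\gamma\in\cS$, $k\ge1$. By the Oka--Weil theorem, $f$ is a uniform limit of polynomials on $\widetilde K_t$.

After averaging, these polynomials are invariant under $\mathrm{SU}_2\times\{\pm1\}^n$, hence under $\SL$. By the first fundamental theorem of invariant theory, they are combinations of monomials in the $a_{ij}$ in which each index occurs an even number of times. Up to sign, such a monomial is a product of cycles~\eqref{eq:cycle}, so it lies in $\cA$. By invariance, the convergence is uniform on all of $K_{th}$.
\end{proof}

\subsection{Three punctures and Markov maps}\label{sub:markov}
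This subsection is needed only for Theorem~\ref{thm:sharp}(iii) and Theorem~\ref{thm:local}(ii),(iii). The facts recalled here are classical; see~\cite{Bow,CL,Gol,TWZ}.

Let $n\ge3$ and $\omega:=\lambda_1^\circ\lambda_2^\circ\lambda_3^\circ$. The simple loops inside $\omega$ that surround two punctures form the vertex set $\cF$ of the Farey triangulation. We identify them with primitive vectors $\pm(p,q)\in\mathbb Z^2$, so that $\lambda_1^\circ\lambda_2^\circ$, $\lambda_2^\circ\lambda_3^\circ$, $\lambda_1^\circ\lambda_3^\circ$ form the \emph{root triangle} $(1,0),(0,1),(1,1)$. The quantity $\|\gamma\|:=\max(|p|,|q|,|p-q|)$ is comparable to $|\gamma|$. If one crosses an edge $\alpha\beta$ away from the root and enters a triangle $\alpha\beta\gamma$, then $\|\gamma\|=\|\alpha\|+\|\beta\|$.

A \emph{Markov map} is a function $\psi:\cF\to\mathbb C$ with $\psi_\gamma+\psi_{\gamma'}=\psi_\alpha\psi_\beta$ for all adjacent triangles $\alpha\beta\gamma$, $\alpha\beta\gamma'$. It is determined by its values $x,y,z$ at the root. Its \emph{level}
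\[
d:=2-x^2-y^2-z^2+xyz
\]
is given by the same formula on every triangle. For $(x,y,z)=(a_{12},a_{23},a_{31})$ one has
\begin{equation}\label{eq:markov}
f_\omega=d,\qquad f_\gamma=2-\psi_\gamma^2\quad\text{for }\gamma\in\cF .
\end{equation}
For $\omega$ and the root this follows from \eqref{eq:cycle}. It extends to $\cF$ because both $f_\gamma$ and $2-\psi_\gamma^2$ satisfy Fricke's relation $f_\gamma+f_{\gamma'}+f_\alpha f_\beta=4+2d$. Every triple occurs, and small triples come from representations close to $\Id$. For instance, if $x\ne0$ has the largest modulus, take $v_1=(\sqrt x,0)$, $v_2=(0,\sqrt x)$ and $v_3=-(y,z)/\sqrt x$.

Markov maps also arise from pairs $A,B\in\SL$. If $(x,y,z)=(\Tr A,\Tr B,\Tr AB)$, then $d=-\Tr ABA^{-1}B^{-1}$ and $\psi_\gamma=\Tr w_\gamma(A,B)$. Here $w_\gamma$ is a word of length $|p|+|q|$ with abelianization $\pm(p,q)$. Since $2-\psi_\gamma^2=-\Tr w_\gamma^2$, bounds $\|A\|,\|B\|<e^\eps$ on the operator norms imply
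\begin{equation}\label{eq:unitary}
|\psi_\gamma|\le2e^{2\eps\|\gamma\|},\qquad|f_\gamma|\le2e^{4\eps\|\gamma\|},\qquad|d|\le2e^{4\eps}.
\end{equation}
The map $(A,B)\mapsto(x,y,z)$ is open at irreducible pairs, and each triple $(x,0,0)$ with $-2<x<2$ comes from an irreducible unitary pair. Hence, for every $\eps>0$, the bounds \eqref{eq:unitary} hold in a neighborhood of such a triple.

\section{The Cauchy formula}\label{sec:cauchy}

\subsection{Complex shear coordinates adapted to a lamination}\label{sub:coord}
Let $\cC\subset\cS$ be a set of disjoint loops containing $\gamma_0$. Cut the punctured domain along $\cC$ and discard the outer annulus. Each remaining \emph{piece} is a sphere with at least three holes. A hole is either a puncture or a side of a loop of $\cC$. Shrink the holes to points, triangulate each piece using these points as vertices, and let $E$ be the set of all edges. Put
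\[
D(w):=\begin{pmatrix}e^{w/2}&0\\0&e^{-w/2}\end{pmatrix},\quad
M_{\rm l}:=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad
M_{\rm r}:=\begin{pmatrix}1&0\\1&1\end{pmatrix},\quad
J:=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]

A vector $(z_e)\in\mathbb C^E$ defines a flat $\PSL(\mathbb C)$ connection on each piece~\cite{Fock,FG}. There is a frame for each edge with a chosen transverse direction, and reversing the direction has matrix $J$. A passage through a triangle from $e$ to $e'$ has matrix
\begin{equation}\label{eq:step}
D(z_e/2)\,M\,D(z_{e'}/2),
\end{equation}
where $M=M_{\rm l}$ for a left turn and $M=M_{\rm r}$ for a right turn. Reversing a path, together with the directions at its ends, transposes its matrix.

For a hole $v$, let $\bn(v)\in\mathbb Z^E$ be the intersection vector of a small loop around it, and put $L_v:=\langle\bn(v),z\rangle$. This loop always turns the same way, so its matrix is triangular with the same diagonal as $D(L_v)$. For real $z$, the connection is the holonomy of the hyperbolic metric with shears $z_e$. The hole $v$ is then a cusp if $L_v=0$, and a geodesic boundary of length $|L_v|$ otherwise. Every metric with cusps and geodesic boundary arises in this way with all $L_v\ge0$; see~\cite{Fock}.

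Add a coordinate $z_\gamma$ for each $\gamma\in\cC\setminus\{\gamma_0\}$. Let $H$ be the space of real vectors $((z_e),(z_\gamma))$ such that $L_v=0$ at the punctures and the two sides of each $\gamma\in\cC\setminus\{\gamma_0\}$ have the same value of $L_v$. For $\gamma\in\cC$, denote the value at a side of $\gamma$ by $L_\gamma$, and put
\[
H_+:=\{s\in H:\ L_\gamma(s)>0\ \text{ for all }\gamma\in\cC\}.
\]
The vectors $\bn(v)$ are linearly independent and $|E|=3n-3$. So $\dim H=2n-3$, and the forms $L_\gamma$ are independent on $H$.

Let $z\in H_++iH$. We now glue the pieces along $\gamma\in\cC\setminus\{\gamma_0\}$. Orient $\gamma$. Its parallel copy on the left makes only right turns, and the copy on the right makes only left turns. With respect to fixed starting edges, their matrices are
\[
P^-=\begin{pmatrix}e^{L_\gamma/2}&0\\ q^-&e^{-L_\gamma/2}\end{pmatrix},\qquad
P^+=\begin{pmatrix}e^{L_\gamma/2}&q^+\\0&e^{-L_\gamma/2}\end{pmatrix}.
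\]
Put $\kappa:=(e^{L_\gamma/2}-e^{-L_\gamma/2})^{-1}=\sum_{k\ge0}e^{-(2k+1)L_\gamma/2}$ and
\begin{equation}\label{eq:glue}
N^-:=\begin{pmatrix}1&0\\ \kappa q^-&1\end{pmatrix},\qquad
N^+:=\begin{pmatrix}1&\kappa q^+\\0&1\end{pmatrix},\qquad
G:=N^-D(z_\gamma)N^+ .
\end{equation}
Then $P^-N^-=N^-D(L_\gamma)$ and $N^+P^+=D(L_\gamma)N^+$. Hence $P^-G=GP^+$, and every solution $G\in\PSL(\mathbb C)$ of this equation has the form \eqref{eq:glue}. We assign $G$ to a fixed \emph{bridge} across $\gamma$ joining the two starting edges.

The result is a flat connection on the punctured domain with unipotent monodromy at the punctures. Let $\rho_z\in\X$ be the unique lift of its holonomy; it is holomorphic in $z$. Real values of $z_\gamma$ give all the solutions $G\in\PSL(\mathbb R)$ for real shears, that is, all the Fenchel--Nielsen gluings. So the representations $\rho_s$, $s\in H_+$, are exactly the hyperbolic structures, up to conjugation. A Dehn twist along $\gamma$ replaces $G$ by $(P^-)^{\pm1}G$, that is, $z_\gamma$ by $z_\gamma\pm L_\gamma$.

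All the matrices above are $8\pi i$-periodic in each coordinate. Since $H$ is defined by integer equations, its vectors with coordinates in $8\pi\mathbb Z$ form a lattice. Let $\mathbb T$ be the quotient of $H$ by this lattice.

\subsection{Positivity and domination}
A \emph{positive series} is an at most countable sum of exponentials $e^{\langle u,z\rangle}$ that converges on $H_+$, where the vectors $u$ have coordinates in $\frac14\mathbb Z$. Repeated terms and the empty sum are allowed. A matrix is \emph{positive} if its entries are positive series. The matrices \eqref{eq:step} and \eqref{eq:glue} are positive, and so are products and transposes of positive matrices.

\begin{lemma}\label{lem:pos}
For each $g\in\pi_1$ there is a positive matrix $A_g(z)$ such that $\rho_z(g)$ is conjugate to $\sgn(g)A_g(z)$ for all $z\in H_++iH$.
\end{lemma}

\begin{proof}
If $g$ can be homotoped into one piece, represent it by a non-backtracking loop in the dual graph and use \eqref{eq:step}. Otherwise, write $g$ as a cyclic concatenation of bridges and paths in the pieces, with as few bridges as possible. For each $m\ge0$,
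\[
G=(P^-)^m\cdot N^-D(z_\gamma-2mL_\gamma)N^+\cdot(P^+)^m,
\]
and the middle factor is positive. The transposed identity applies to a bridge crossed in the opposite direction. Attach the outer factors to the adjacent paths. Each path is now preceded by $m$ rounds about its initial hole and followed by $m$ rounds about its terminal hole.

Lift such a path to the universal cover of the dual graph of its piece, which is a trivalent tree. The two peripheral cycles lift to oriented lines. These lines are distinct, since otherwise two bridges could be removed. As two consecutive edges determine a peripheral line, they share at most one edge. So for large $m$ the reduced lifted path starts forward along the first line and ends forward along the second. Its matrix between the given frames is therefore a product of matrices \eqref{eq:step}.

Thus $\rho_z(g)$ is conjugate to a positive matrix up to sign, by a matrix holomorphic in $z$. The sign is constant by continuity, and at real points it equals $\sgn(g)$.
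\end{proof}

\begin{cor}\label{cor:dom}
For $s\in H_+$, $\theta\in H$, $t\ge1$ and $g\in\pi_1$ one has
\begin{equation}\label{eq:dom}
|\Lambda_g(\rho_{ts+i\theta})|\le|\Lambda_g(\rho_s)|^t,
\end{equation}
with equality for the loops of $\cC$. If $h$ is an envelope, then so is $th$.
\end{cor}

\begin{proof}
A positive series $F$ satisfies $|F(ts+i\theta)|\le F(ts)\le F(s)^t$. Apply this to the entries of $A_g^k$, take $k$-th roots and let $k\to\infty$. For $\gamma\in\cC$ we have $\Lambda_\gamma(\rho_z)=\sgn(\gamma)e^{L_\gamma(z)/2}$, which gives equality.

Given $\Gamma$, take $\cC=\supp\Gamma\cup\{\gamma_0\}$ and a structure $\sigma=\rho_s$ with $\ell_\sigma\le h$ and $\ell_\sigma(\Gamma)=h(\Gamma)$. Then $\rho_{ts}$ has the same two properties with respect to $th$.
\end{proof}

\subsection{Monotone labellings}
Consider disjoint simple loops in the pieces, each following a non-backtracking path of the dual graph. A \emph{labelling} assigns a real number to each intersection of these loops with an edge. It is \emph{monotone} if the label does not increase along left turns and does not decrease along right turns. This condition does not depend on the orientations of the loops. The \emph{total} of a labelling is the vector $u\in\mathbb R^E$, where $u_e$ is the sum of the labels on $e$. Let $\cP\subset\mathbb R^E$ be the span of the vectors $\bn(v)$.

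\begin{lemma}\label{lem:label}
A monotone labelling whose total lies in $\cP$ is constant on each loop.
\end{lemma}

\begin{proof}
Add a small loop with a suitable constant label around each hole. We may then assume that the total is zero.

Orient the sides of each triangle counterclockwise. On each side, give the intersection points increasing coordinates at unit distances, and form the sum of label times coordinate. The labels on the side add up to zero, so this sum does not depend on the origin. It changes sign when the side is reversed. Each edge occurs once with each orientation, so the sums over all sides of all triangles add up to zero.

Each arc inside a triangle cuts off one corner. On every side, place the origin between the arcs belonging to its two ends, at distance $\frac12$ from each non-empty group. Consider the $j$-th arc at a corner, counted from the center of the triangle. It meets the side starting at this corner at coordinate $-(j-\frac12)$, and the side ending there at coordinate $j-\frac12$. Going from the first side to the second is a left turn. So the arc contributes $j-\frac12$ times the increment of the label along a left turn. All contributions are non-positive and their sum is zero. Hence all increments vanish.
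\end{proof}

\subsection{Biorthogonality}
\begin{proof}[Proof of Theorem~\ref{thm:cauchy}]
Take $\cC=\supp\Gamma\cup\{\gamma_0\}$, choose $s\in H_+$ representing $\sigma$, and set
\[
\rho^\theta:=\rho_{s+i\theta},\qquad\theta\in\mathbb T .
\]
By Corollary~\ref{cor:dom}, $\rho^\theta\in K_{\ell_\sigma}$ and $|\Lambda_\Gamma(\rho^\theta)|=e^{\ell_\sigma(\Gamma)/2}$. It remains to show that
\[
I:=\int_{\mathbb T}B_\Delta(\rho_{s+i\theta})\,\Lambda_\Gamma(\rho_{s+i\theta})^{-1}\,d\theta
\]
equals $1$ for $\Delta=\Gamma$ and $0$ otherwise. The integrand is holomorphic and periodic on $H_++iH$, and $H_+$ is convex. So $I$ does not depend on $s$.

\emph{Case 1: $\Delta$ has a nonzero geometric intersection with $\Gamma$.} By \eqref{eq:B},
\[
|I|\le2^{n-1}e^{(\ell_{\sigma'}(\Delta)-\ell_{\sigma'}(\Gamma))/2}
\]
for every hyperbolic structure $\sigma'$. Let $\ell_{\sigma'}(\Delta)\to0$. By the collar lemma $\ell_{\sigma'}(\Gamma)\to\infty$, so $I=0$.

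\emph{Case 2: $\Delta$ is disjoint from $\Gamma$, and $\supp\Delta\not\subset\cC$.} Let $\delta_1,\dots,\delta_r$ be the loops of $\supp\Delta\setminus\cC$, with multiplicities $k_j\ge1$. They lie in the pieces and are not peripheral there. Let $t_j$ be the trace of the product of the matrices \eqref{eq:step} along $\delta_j$, viewed as a Laurent polynomial in the variables $e^{z_e/2}$. Index rows and columns by $+1,-1$ and expand the traces. This gives
\[
t_1^{m_1}\cdots t_r^{m_r}=\sum e^{\langle u,z\rangle/2},
\]
where the sum runs over the monotone $\pm1$-labellings of $\sum m_j\delta_j$, and $u$ is the total.

Let $\Pi$ be the linear map that keeps only the terms with $u\in\cP$. By Lemma~\ref{lem:label}, these terms come from labellings that are constant on each loop. Such a labelling has total $\sum c_j\bn(\delta_j)$, where $c_j$ is the sum of the labels of the copies of $\delta_j$. By the linear independence noted in Section~\ref{sub:basic}, this total lies in $\cP$ only if all $c_j$ vanish. Therefore $\Pi(\prod t_j^{m_j})$ is the constant term of $\prod(x_j+x_j^{-1})^{m_j}$. By linearity, $\Pi(\prod T_{k_j}(t_j))$ is the constant term of $\prod(x_j^{k_j}+x_j^{-k_j})$, which is zero.

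Up to sign, the integrand is $\prod T_{k_j}(t_j)$ times a Laurent polynomial in the $e^{L_\gamma/2}$, $\gamma\in\cC$. So it is a combination of exponentials $e^{\langle u,z\rangle/2}$ with $u\notin\cP$. The equations defining $H$ belong to $\cP$, so such a form $u$ does not vanish on $H$. Hence $I=0$.

\emph{Case 3: $\supp\Delta\subset\cC$.} The functions $\Lambda_\gamma$, $\gamma\in\cC$, are multiples of independent characters of $\mathbb T$. So $I$ is the coefficient of the monomial $\Lambda_\Gamma$ in
\[
B_\Delta=\prod\nolimits_{\gamma\in\supp\Delta}\bigl(\Lambda_\gamma^{k_\gamma(\Delta)}+\Lambda_\gamma^{-k_\gamma(\Delta)}\bigr).
\]
The only monomial here without negative exponents is $\Lambda_\Delta$, and its coefficient is $1$.
\end{proof}

Put $\widetilde B_\Gamma:=\sgn(\Gamma)B_\Gamma$. By Lemma~\ref{lem:pos}, $\widetilde B_\Gamma(\rho_z)$ is a positive series for every choice of $\cC$. So \eqref{eq:cauchy} shows that
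\begin{equation}\label{eq:struct}
\widetilde B_\Delta\widetilde B_{\Delta'}\ \text{ is a combination of the }\widetilde B_\Gamma\text{ with non-negative coefficients.}
\end{equation}
This recovers, in our setting, the positivity theorem of D.~Thurston~\cite{DTh}.

\section{Proof of the main results}\label{sec:proofs}

\subsection{Expansions of functions holomorphic near $K_h$}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $f\in\cA$. Given $\Gamma$, choose $\sigma$ with $\ell_\sigma\le h$ and $\ell_\sigma(\Gamma)=h(\Gamma)$. Since $K_{\ell_\sigma}\subset K_h$, formula \eqref{eq:cauchy} gives \eqref{eq:b}.

Write $T_k(w)=\sum_mc_{k,m}w^m$, so that
\begin{equation}\label{eq:pb}
p_\Gamma(f)=\sum_\Delta b_\Delta(f)\prod_{\gamma\in\cS}c_{k_\gamma(\Delta),k_\gamma(\Gamma)} .
\end{equation}
We have $\sum_kT_k(w)x^k=(1-x^2)/(1-wx+x^2)$, and a nonzero $c_{k,m}$ has sign $(-1)^{(k-m)/2}$. Hence $\sum_{k,m}|c_{k,m}|w^mx^k=(1+x^2)/(1-wx-x^2)$. Taking $x=e^{-a}$ and extracting the coefficient of $w^m$, we get
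\[
\sum\nolimits_k|c_{k,m}|e^{-ka}=\coth a\cdot(2\sinh a)^{-m},\qquad a>0 .
\]
Insert \eqref{eq:b} into \eqref{eq:pb}, and enlarge the sum to all finitely supported functions $k:\cS\to\mathbb Z_{\ge0}$. It then factorizes over $\gamma\in\cS$, and the last identity gives \eqref{eq:p}. The product $C_h$ converges by \eqref{eq:sum}.

Now let $f$ be holomorphic near $K_h$. By Lemma~\ref{lem:approx}, there are $t>1$ and $F_j\in\cA$ with $\|f-F_j\|_{th}\to0$. Both $h$ and $th$ are envelopes. So the coefficients of $F_j$ converge, the limits do not depend on the approximation, and they satisfy \eqref{eq:b} and \eqref{eq:p} for both weights. Using \eqref{eq:B} and the inequality $\sinh a/\sinh ta\le e^{-(t-1)a}$, we obtain
\begin{multline*}
\sum_\Gamma|b_\Gamma(f-F_j)|\,\|B_\Gamma\|_h+\sum_\Gamma|p_\Gamma(f-F_j)|\,\sup_{K'_h}|f_\Gamma|\\
\le(2^{n-1}+C_{th})\,\|f-F_j\|_{th}\sum_\Gamma e^{-(t-1)h(\Gamma)/2}.
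\end{multline*}
The right-hand side is finite by \eqref{eq:sum} and tends to zero. Also $K'_h\subset K_h$, because $|\Lambda|-|\Lambda|^{-1}\le|\Lambda+\Lambda^{-1}|$. Hence both series converge to $f$ as claimed. Uniqueness follows by applying \eqref{eq:b} or \eqref{eq:p} to the differences between $f$ and the partial sums.
\end{proof}

\subsection{Optimality of the estimates}
\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(i) The upper bounds are \eqref{eq:b} and \eqref{eq:p}. For the lower bound on $\|b_{N\Gamma}\|$, take $f=B_{N\Gamma}$ and use \eqref{eq:B}. For the lower bound on $\|p_{N\Gamma}\|$, fix $r_\gamma>2\sinh\frac12h(\gamma)$ and take
\[
f=\prod\nolimits_{\gamma\in\supp\Gamma}(1-if_\gamma/r_\gamma)^{-1}.
\]
On $K_h$, the trace $f_\gamma$ lies in the filled ellipse with semi-axes $2\cosh\frac12h(\gamma)$ and $2\sinh\frac12h(\gamma)$. On this ellipse $(1-iw/r_\gamma)^{-1}$ is a uniform limit of polynomials, and their Taylor coefficients at $0$ converge. So $f$ is a uniform limit of elements of $\cA$, and $|p_{N\Gamma}(f)|=\prod_{\gamma\in\Gamma}r_\gamma^{-N}$. Let $N\to\infty$, and then let $r_\gamma\downarrow2\sinh\frac12h(\gamma)$.

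(ii) The argument is of Perron--Frobenius type. Put $S(f):=\sum_\Delta|b_\Delta(f)|e^{h(\Delta)/2}$ for $f\in\cA$. By \eqref{eq:B}, $\|f\|_h\le2^{n-1}S(f)$. The number of nonzero coefficients of $f^m$ grows polynomially in $m$, so the assumption gives $\|f\|_h=\lim_mS(f^m)^{1/m}$. Together with \eqref{eq:struct}, this implies that for finite sums
\begin{equation}\label{eq:mono}
\Bigl\|\sum c_\Delta\widetilde B_\Delta\Bigr\|_h\le\Bigl\|\sum c'_\Delta\widetilde B_\Delta\Bigr\|_h\qquad\text{whenever }|c_\Delta|\le c'_\Delta .
\end{equation}

Let $\cC\ni\gamma_0$ be a pants decomposition and $\Gamma:=\sum_{\gamma\in\cC}\gamma$. Every lamination is supported in such a set $\cC$. So it suffices to find a hyperbolic structure in $K_h$ in which each $\gamma\in\cC$ has length $h(\gamma)$. Consider
\[
F:=\widetilde B_{m\Gamma}+\eta\sum\nolimits_{|\Delta|\le m}\widetilde B_\Delta,\qquad\eta>0,
\]
and let $\rho\in K_h$ maximize $|F|$. Multiply the coefficients of $F$ by phases so that all the terms become non-negative at $\rho$. By \eqref{eq:mono}, the sum of their moduli is at most $|F(\rho)|$. Hence all nonzero terms of $F(\rho)$ have the same argument. Since $\widetilde B_\varnothing=1$, they are all non-negative. Moreover,
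\[
F(\rho)\ge\|B_{m\Gamma}\|_h\ge C^{-1}e^{mh(\Gamma)/2}
\]
by \eqref{eq:mono} and the assumption, while $|B_{m\Gamma}|\le2^{n-1}|\Lambda_\Gamma|^m$. Let $\eta\to0$ and then $m\to\infty$, using the compactness in Lemma~\ref{lem:approx}. We obtain $\rho\in K_h$ with
\begin{equation}\label{eq:poschar}
\sgn(\beta)\Tr\rho(\beta)\ge0\quad\text{for all }\beta\in\cS
\end{equation}
and $|\Lambda_\Gamma(\rho)|\ge e^{h(\Gamma)/2}$. It follows that $\Tr\rho(\gamma)=2\sgn(\gamma)\cosh\frac12h(\gamma)$ for $\gamma\in\cC$.

Choose $s\in H_+$ with $L_\gamma(s)=h(\gamma)$ for $\gamma\in\cC$. On each pair of pants, $\rho$ has the same boundary traces as the irreducible representation $\rho_s$, so the two restrictions are conjugate. All gluings have the form \eqref{eq:glue}. Thus $\rho$ is conjugate to some $\rho_z$ with $z_e=s_e$ and complex $z_\gamma$.

Fix $\gamma\in\cC\setminus\{\gamma_0\}$, and take $\beta\in\cS$ that crosses $\gamma$ twice and no other loop of $\cC$. By the proof of Lemma~\ref{lem:pos}, the left-hand sides of \eqref{eq:poschar} for the Dehn twists of $\beta$ along $\gamma$ are
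\[
a_+e^{z_\gamma+mL_\gamma}+a_0+a_-e^{-z_\gamma-mL_\gamma},\qquad m\in\mathbb Z,
\]
where $a_0,a_\pm\ge0$ depend only on the $s_e$. The numbers $a_\pm$ are not both zero, because the hyperbolic lengths of these loops are unbounded. Letting $m\to\pm\infty$ in \eqref{eq:poschar}, we get $e^{z_\gamma}>0$. Since $D(2\pi i)=-1$, we may take all $z_\gamma$ real. So $\rho$ is a hyperbolic structure.

(iii) The case $t\ge1$ is Corollary~\ref{cor:dom}. Let $t<1$ and use the notation of Section~\ref{sub:markov}. Let $\alpha=\lambda_1^\circ\lambda_2^\circ$, and let $\beta_m$, $m\in\mathbb Z$, be its consecutive Farey neighbors. For a hyperbolic structure $\sigma$ put $a:=e^{\ell_\sigma(\alpha)/2}$ and $b:=e^{\ell_\sigma(\omega)/2}$. The three boundary traces of a hyperbolic pair of pants have negative product~\cite{Gol}. So $f_\alpha=-a-a^{-1}$ and $d=b+b^{-1}$, and we may assume that $\psi_\alpha=a^{1/2}+a^{-1/2}$.

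The recursion along the $\beta_m$ gives $\psi_{\beta_m}=c_+a^{m/2}+c_-a^{-m/2}$. The formula for the level gives $c_+c_-(\psi_\alpha^2-4)=\psi_\alpha^2-2+d$. By \eqref{eq:markov},
\[
\lim_{m\to\infty}a^{-m}e^{(\ell_\sigma(\beta_m)+\ell_\sigma(\beta_{-m}))/4}=c_+c_-=\frac{(1+a^{-1}b)(1+a^{-1}b^{-1})}{(1-a^{-1})^2}=:Q(a,b).
\]
Suppose that $\ell_{\sigma'}\le t\ell_\sigma$, with equality on $\alpha$ and $\omega$. Then $Q(a^t,b^t)\le Q(a,b)^t$. But $Q$ expands as a sum of infinitely many monomials with positive integer coefficients, and $x\mapsto x^t$ is strictly subadditive. So $Q(a^t,b^t)>Q(a,b)^t$, a contradiction.
\end{proof}

\subsection{Uniqueness near the trivial representation}
The first step of the next proof passes from simple loops to all loops. Geometric results of this kind go back to~\cite{WTh,GK}.

\begin{lemma}\label{lem:open}
Let $\ell=\ell_\sigma$ and $t>1$. Then $K_\ell$ lies in the interior of $K_{t\ell}$.
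\end{lemma}

\begin{proof}
Let $\rho\in K_\ell$ and $g\in\pi_1$, and let $F\in\cA$ be the trace of $g^m$. By \eqref{eq:cauchy} and \eqref{eq:dom},
\[
|b_\Gamma(F)|\le2|\Lambda_g(\sigma)|^me^{-\ell(\Gamma)/2}.
\]
The number of nonzero coefficients is polynomial in $m$. Evaluate $F$ at $\rho$, use \eqref{eq:B} and let $m\to\infty$. This gives $|\Lambda_g(\rho)|\le|\Lambda_g(\sigma)|$.

Let $\dist(g)$ be the distance by which $\sigma(g)$ moves a fixed base point of the hyperbolic plane. If $\rho$ is irreducible, some four matrices $\rho(g_j)$ span $\mathbb C^{2\times2}$. The entries of $\rho(g)$ are then fixed linear combinations of the traces $\Tr\rho(gg_j)$, so
\[
\|\rho(g)\|\le Ce^{\dist(g)/2}\qquad\text{for all }g\in\pi_1 .
\]
This also holds for $\rho=\Id$. Every reducible $\rho$ has conjugates arbitrarily close to $\Id$, so it is enough to treat these two cases.

All simple closed geodesics stay within some distance $r$ of the base point on the surface. Fix a large $T$. Only finitely many $g$ satisfy $\dist(g)\le T+2r$. For these $g$ and all $\rho'$ near $\rho$ we have $\|\rho'(g)\|\le2Ce^{T/2+r}$. For $\gamma\in\cS$, cut the geodesic $\gamma^m$ into segments of length at most $T$. This shows that $\gamma^m$ is conjugate to a product of $\lceil m\ell(\gamma)/T\rceil$ such elements. Hence
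\[
\log|\Lambda_\gamma(\rho')|\le\ell(\gamma)\bigl(\tfrac12+(r+\log2C)/T\bigr),
\]
which is at most $\frac t2\ell(\gamma)$ if $T$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}(i)]
Use the coordinates of Section~\ref{sub:coord} with $\cC=\{\gamma_0\}$ and the triangulation that defines $|\Gamma|$. The matrices $M_{\rm l}$ and $M_{\rm r}$ have operator norm $\frac12(1+\sqrt5)$. Choose $s\in H_+$ close to $0$ and $t>1$ close to $1$. Then the length function $\ell$ of $\sigma=\rho_s$ satisfies $e^{t\ell(\gamma)/2}\le R_1^{|\gamma|}$ for some $R_1<R$. So the series $\tau_\mu$ converges uniformly on $K_{t\ell}$.

Let $W$ be the component of the origin in the preimage in $\mathbb C^{2n}$ of the interior of $K_{t\ell}$. By the identity theorem, $\tau_\mu=0$ on $W$. The set $W$ is invariant under $\SL\times\{\pm1\}^n$. By Lemma~\ref{lem:open}, its indicator defines an invariant holomorphic function $\chi$ near $K_\ell$. The tori of Theorem~\ref{thm:cauchy} are connected and pass through conjugates of $\sigma$, so $\chi=\chi(\sigma)$ on each of them. Formula \eqref{eq:cauchy} persists under uniform limits on $K_\ell$. Hence all bracelet coefficients of $\chi-\chi(\sigma)$ vanish, and $\chi$ is constant on $K_\ell$ by Theorem~\ref{thm:main}.

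Since $\chi(\Id)=1$, we conclude that $\tau_\mu=0$ on $K_\ell$. The uniqueness in Theorem~\ref{thm:main} gives $\mu=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}(ii)]
For $n=2$ the correlator is a power series in one variable, so let $n=3$. Every lamination has the form $k\gamma+l\omega$ with $\gamma\in\cF$. Summing over $l$ first, we write
\begin{equation}\label{eq:group}
\tau_\mu=c_0(d)+\sum_{\gamma\in\cF}\sum_{k\ge1}c_{k,\gamma}(d)f_\gamma^k .
\end{equation}
For some $a>0$, the coefficients are holomorphic near the disc $|d|\le2e^a$ and satisfy $|c_{k,\gamma}|\le C2^{-k}e^{-ak\|\gamma\|}$ on it. By \eqref{eq:unitary}, the series defines a holomorphic function of $(A,B)\in\SL^2$ on the connected set $\|A\|,\|B\|<e^{a/8}$. It vanishes near a unitary pair with $x=y=z=0$, and hence identically.

Suppose that some coefficient is not identically zero. Divide all coefficients by the largest power of $d+2$ that divides each of them. By the maximum principle, the bounds persist with another $C$. The new series still vanishes, and one of its coefficients is nonzero at $d=-2$.

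Now take diagonal unitary matrices $A=D(2i\theta_1)$ and $B=D(2i\theta_2)$. Then $d=-2$ and $f_\gamma=-2\cos(2p\theta_1+2q\theta_2)$. So \eqref{eq:group} becomes an absolutely convergent Fourier series in $\theta_1,\theta_2$. Different loops $\gamma$ contribute disjoint sets of nonzero frequencies. Hence each power series $\sum_{k\ge1}c_{k,\gamma}(-2)w^k$ is constant on $[-2,2]$, so it is zero. Then $c_0(-2)=0$ as well, a contradiction.
\end{proof}

\subsection{A nontrivial expansion of zero}
Let $\mathbb U:=\{d:\re d>-2\}$. The triple $(\xi,\xi,\xi)$ with $\xi=2+\eta$ has level $d$ if $\eta^2(\eta+3)=d+2$. This equation has no purely imaginary roots for $d\in\overline{\mathbb U}\setminus\{-2\}$, and for $d=2$ its roots are $1,-2,-2$. So it has exactly one root with $\re\eta>0$. This defines a holomorphic function $\xi(d)$ on $\mathbb U$, real for real $d$, with $\xi(2)=3$. Since $\eta\sim\sqrt{(d+2)/3}$ as $d\to-2$,
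\begin{equation}\label{eq:xi}
\log(|\xi(d)|/2)\ge c\,|d+2|^{1/2}\qquad\text{for }d\in\mathbb U,\ |d|\le4 .
\end{equation}

Let $\phi=\phi(d)$ be the Markov map with root values $(\xi,\xi,\xi)$. Consider an edge $\alpha\beta$ crossed away from the root, with the vertex $\gamma'$ behind and $\gamma$ ahead. We claim that
\begin{equation}\label{eq:grow}
|\phi_{\gamma'}|\le\tfrac12|\phi_\alpha\phi_\beta|\le|\phi_\gamma|,\qquad|\phi_\gamma|\ge2(|\xi|/2)^{\|\gamma\|}.
\end{equation}
The first inequality holds at the root because $|\xi|>2$. It implies the second, since $\phi_\gamma+\phi_{\gamma'}=\phi_\alpha\phi_\beta$. The second gives the third by induction. It also gives $|\phi_\gamma|\ge\max(|\phi_\alpha|,|\phi_\beta|)$, and hence the first inequality at the next two edges. Put $S_\gamma:=\phi_\gamma\sqrt{1-4\phi_\gamma^{-2}}$, with the principal branch.

The following lemma is proved by the method that Bowditch used for McShane's identity~\cite{Bow}; see also~\cite{TWZ}. For $\psi=0$ it is an instance of that identity.

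\begin{lemma}\label{lem:flow}
Let $\psi$ be a Markov map with sufficiently small root values, let $d$ be its level, and let $\phi=\phi(d)$. Then the numbers $u_\gamma:=S_\gamma/(\phi_\gamma-\psi_\gamma)-1$ satisfy $\sum_{\gamma\in\cF}u_\gamma=-1$.
\end{lemma}

\begin{proof}
We may assume that $|\xi|\ge5/2$. By \eqref{eq:unitary} we may also assume that $|\psi_\gamma|\le2(9/8)^{\|\gamma\|}$. With $\vartheta:=9/10$, \eqref{eq:grow} gives $|\psi_\gamma/\phi_\gamma|\le\vartheta^{\|\gamma\|}$ and $u_\gamma=O(\vartheta^{\|\gamma\|})$.

For any edge $\alpha\beta$ crossed from $\gamma'$ towards $\gamma$, put
\[
U(\alpha\beta\to\gamma):=\frac{(\phi_\gamma-\phi_{\gamma'})+(\psi_\gamma-\psi_{\gamma'})}{2(\phi_\alpha-\psi_\alpha)(\phi_\beta-\psi_\beta)}-\frac12 .
\]
The two directions of an edge give values with sum $-1$. Let $X,Y,Z$ and $x,y,z$ be the values of $\phi$ and $\psi$ on a triangle. Since the levels agree, expanding the products gives
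\[
\sum\nolimits_{\rm cyclic}(Z-z)(2Z-XY+2z-xy)=-(X-x)(Y-y)(Z-z).
\]
So the three values of $U$ directed into a triangle have sum $-2$. Equivalently, the value entering through one side equals the sum of the values leaving through the other two. It follows that the outward values of $U$ on the boundary of any polygon made of Farey triangles add up to $-1$.

Consider an edge far from the root, crossed away from it. We have
\[
(\phi_\gamma-\phi_{\gamma'})^2=S_\alpha^2S_\beta^2-4(d+2).
\]
By \eqref{eq:grow}, the ratio $(\phi_\gamma-\phi_{\gamma'})/(\phi_\alpha\phi_\beta)$ has non-negative real part. The real part of $S_\alpha S_\beta/(\phi_\alpha\phi_\beta)$ is bounded below by a positive constant. Hence $\phi_\gamma-\phi_{\gamma'}=S_\alpha S_\beta+O(1)$, and
\[
U(\alpha\beta\to\gamma)=\tfrac12(1+u_\alpha)(1+u_\beta)-\tfrac12+O(\vartheta^{\|\gamma\|})=\tfrac12(u_\alpha+u_\beta)+O(\vartheta^{\|\gamma\|}).
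\]
Sum this over the boundary of the polygon formed by the triangles within $m$ steps of the root. Each vertex of the polygon lies on two boundary edges, so the main terms add up to the sum of $u_\alpha$ over its vertices. The errors are bounded by a tail of the convergent series $\sum_\gamma\vartheta^{\|\gamma\|}$. Let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}(iii)]
The four even sign changes of the root values preserve $d$, and exactly two of them change the sign of a given $\psi_\gamma$. Average Lemma~\ref{lem:flow} over them. Putting $\Phi_\gamma:=\phi_\gamma^2-2$ and using \eqref{eq:markov}, we obtain
\[
1+\sum_{\gamma\in\cF}\Bigl(\frac{\phi_\gamma S_\gamma}{\Phi_\gamma+f_\gamma}-1\Bigr)=0\qquad\text{near }\Id .
\]
Expanding the fractions, we see that the series \eqref{eq:group} with coefficients
\[
c_0=1+\sum_{\gamma\in\cF}\Bigl(\sqrt{1-4\Phi_\gamma^{-2}}-1\Bigr),\qquad c_{k,\gamma}=(-\Phi_\gamma)^{-k}\sqrt{1-4\Phi_\gamma^{-2}}
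\]
vanishes near $\Id$. Since $|\Phi_\gamma|\ge\frac12|\phi_\gamma|^2\ge2(|\xi|/2)^{2\|\gamma\|}$, these coefficients are holomorphic on $\mathbb U$. By \eqref{eq:xi}, for $d\in\mathbb U$ with $|d|\le4$,
\[
|c_0|\le C|d+2|^{-1},\qquad|c_{k,\gamma}|\le C2^{-k}\exp(-ck\|\gamma\|\,|d+2|^{1/2}).
\]

Multiply the series by $\zeta(d):=\exp(-(d+2)^{-1/2})$, and define real numbers $p_\Gamma$ by
\[
\zeta c_0=\sum\nolimits_lp_{l\omega}d^l,\qquad\zeta c_{k,\gamma}=\sum\nolimits_lp_{k\gamma+l\omega}d^l,\qquad|d|<2 .
\]
Put $p_\Gamma:=0$ for all other laminations. On $\mathbb U$ we have $|\zeta(d)|\le\exp(-|d+2|^{-1/2}/\sqrt2)$. The inequality of arithmetic and geometric means then gives
\[
|\zeta c_{k,\gamma}|\le C2^{-k}\exp\bigl(-c'\sqrt{k\|\gamma\|}-c'|d+2|^{-1/2}\bigr),
\]
and the same bound with $k=0$ holds for $\zeta c_0$. If $|d|\le2$ and $d\ne-2$, the disc of radius $|d+2|^2/8$ about $d$ lies in the region where these bounds are valid. By Cauchy's estimates, each derivative of $\zeta c_{k,\gamma}$ is $O(2^{-k}\exp(-c'\sqrt{k\|\gamma\|}))$ on the disc $|d|<2$. Consequently, for every $m$,
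\[
|p_{k\gamma+l\omega}|\le C_m2^{-k-l}(1+l)^{-m}\exp\bigl(-c'\sqrt{k\|\gamma\|}\bigr).
\]
So $\mu(\Gamma):=2^{\#\Gamma}p_\Gamma$ is a nonzero real measure with $\sum|\Gamma|^m|\mu(\Gamma)|<\infty$ for all $m$. Its total mass is the value of the series at $\Id$, which is zero. Let $\mu_\pm$ be its positive and negative parts, divided by their common mass.

It remains to check convergence. For each $r<2$, Cauchy's estimates on the circle $|d|=r$ give
\[
|p_{k\gamma+l\omega}|\le C_r2^{-k}r^{-l}e^{-c_rk\|\gamma\|},\qquad c_r>0 .
\]
Take $\rho$ close to $\Id$ with root values $(x,0,0)$, where $x>0$ is small, and choose $r\in(2-x^2,2)$. By \eqref{eq:unitary} with $4\eps<c_r$, the series $\sum p_\Gamma f_\Gamma$ converges absolutely in a neighborhood of $\rho$. Its sum there is zero. The union of these neighborhoods is the required open set.
\end{proof}

\end{document}
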